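\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Repeated roots of Coleman integrals in higher Mordell--Weil rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matev and Dogra described the algebraic points at which all the Coleman integrals in Chabauty's method have a repeated root, when the relevant simple factors of the Jacobian have rank at most one. We allow factors of higher rank, subject to an inequality involving the action of geometric endomorphisms on the Lie algebra, and we determine the exact multiplicities. This covers simple CM Jacobians of rank less than $\sqrt g$, and many superelliptic curves. For simple Jacobians with no extra endomorphisms we only bound the number of repeated roots: in rank two, at most one tangent direction is exceptional. Finally we explain why, in every rank, a repeated root at a rational point need not prevent the Mordell--Weil sieve from terminating.
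\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $X/\Q$ be a smooth projective geometrically connected curve of genus $g\geq 2$, embedded in its Jacobian $J$ by means of a point $b\in X(\Q)$. Fix a prime $p$ and an embedding $\Qb\subset\C_p$. We call an abelian variety $A/\Q$ \emph{dense} if the closure of $A(\Q)$ has finite index in $A(\Q_p)$. A \emph{vanishing differential} is an element of $H^0(X_{\Q_p},\Omega)$ which annihilates $\log J(\Q)$. Nonzero ones exist exactly when $J$ is not dense. The method of Chabauty and Coleman \cite{chabauty}, \cite{coleman} then locates $X(\Q)$ among the common roots of their integrals $\int_b\omega$.

A computation to finite precision cannot tell a double root from two nearby simple roots. McCallum and Poonen \cite[\S 7]{MP} list this among the obstacles to turning the method into an algorithm. One therefore wants to know in advance, for $x\in X(\Qb)$, the integer
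\[
m(x):=\min\{\ord_x\omega:\ \omega\text{ a nonzero vanishing differential}\}.
\]
If $x$ is a common root, its multiplicity is $m(x)+1$.

Matev \cite{matev} studied this question in rank one, using the $p$-adic analytic subgroup theorem (see also \cite{FP}). Dogra \cite[Theorem 1]{dogra} treated Jacobians each of whose simple factors is dense or has rank at most one. As he explains, in higher rank one must show that a subspace spanned by logarithms contains no algebraic line, and the analytic subgroup theorem does not give this. Our first result is a statement of this kind.

Let $A$ be a simple abelian variety over $\Q$. Choose a maximal subfield $F$ of the division algebra $\End^0_\Q(A)$, and a commutative semisimple algebra $K$ with
\[
F\subset K\subset\End^0(A_{\Qb}).
\]
The elements of $K$ need not be defined over $\Q$. For a homomorphism $\sigma:K\to\Qb$, let $a_\sigma$ be its multiplicity in $\Lie(A)_{\Qb}$, and let $a_\sigma+b_\sigma$ be its multiplicity in $H_1(A(\C),\Q)\otimes\Qb$. Put $s:=\rk A(\Q)/[F:\Q]$, which is an integer. We call $A$ \emph{admissible} if $F$ and $K$ can be chosen so that
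\begin{equation}\label{eq:adm}
\sum_{\sigma|_F=\tau}\max\{0,\ a_\sigma-(s-1)b_\sigma\}>s^2
\qquad\text{for every }\tau:F\to\Qb .
\end{equation}
This condition does not involve $p$.

For a nonzero quotient $B$ of $J$, let $\pi:X\to B$ be the induced map, and put
\[
m_B(x):=\min\{\ord_x\pi^*\omega:\ 0\neq\omega\in H^0(B,\Omega)\}.
\]
This number is defined algebraically. It is zero unless $d\pi$ vanishes at $x$.

\begin{theorem}\label{thm1}
Let $B$ be a nonzero quotient of $J$ over $\Q$ whose simple factors are admissible. Then $J$ is not dense, and
\[
m(x)\leq m_B(x)\qquad\text{for all }x\in X(\Qb).
\]
If the identity component of $\ker(J\to B)$ is dense, then equality holds for all $x$. In particular, if every simple factor of $J$ is admissible, then for no prime $p$ do the Coleman integrals have a common repeated root at an algebraic point.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that $J$ is not dense, and that each simple factor $A$ of $J$, of rank $r$ say, satisfies one of the following conditions.
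\begin{enumerate}
\item $A$ is dense.
\item $r\leq[F:\Q]$, where $F$ is a maximal subfield of $\End^0_\Q(A)$.
\item $A$ has complex multiplication over $\Qb$, and $r^2<[F:\Q]\dim A$.
\item $\End_\Q(A)=\Z$, and $A$ is isogenous to the Jacobian of $y^\ell=f(x)$, where $\ell$ is an odd prime, $f$ is separable of degree $d$ prime to $\ell$, and
\[
(d-1)(\ell+1-2r)>2r^3\qquad\text{or}\qquad d-1-r\lfloor d/\ell\rfloor>r^2 .
\]
\end{enumerate}
Then $m(x)=m_B(x)$ for all $x\in X(\Qb)$, where $B$ is the largest quotient of $J$ with no dense simple factor.
\end{corollary}

\begin{remark}
The hypothesis of \cite[Theorem 1]{dogra} is that each factor satisfies (1) or has $r\leq1$. Case (2) is still within reach of the analytic subgroup theorem. Cases (3) and (4) allow arbitrarily many points which are independent over the endomorphism ring. In \cite{dogra} the exceptional points are described by a ramified cover of curves. We use the map $\pi$ instead, because the curve $\pi(X)$ may be singular.
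\end{remark}

Our second result makes no assumption on endomorphisms. Put
\[
R:=\sum_{x\in X(\Qb)}m(x)\,x .
\]
If $J$ has rank $r<g$, then $R$ imposes at most $r$ conditions on $H^0(X_{\Qb},\Omega)$, and so $\deg R\leq 2r$, as in Stoll \cite{stoll06}. A direct application of Waldschmidt's algebraic subgroup theorem \cite{W88} roughly halves these bounds when $r$ is small compared with $g$.

\begin{theorem}\label{thm2}
Suppose that $J$ is simple over $\Q$, of rank $r<g$, and let $t:=\lfloor r(g+r)/2g\rfloor$. Then $R$ imposes at most $t$ conditions on $H^0(X_{\Qb},\Omega)$, and $\deg R\leq 2t$. If $r=2$, or if $r=3$ and $g\geq10$, then $R$ is zero, a single reduced point, or a fibre of a hyperelliptic map.
\end{theorem}

The third result addresses the algorithmic difficulty directly, and holds for every $X$. Let $h$ be the logarithmic height for a projective embedding of $X$.

\begin{theorem}\label{thm3}
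From equations for $X$ one can compute a finite set $T$ of primes of good reduction and a constant $c$ with the following property. If $x,y\in X(\Q)$ have the same reduction at every prime in $T$, then $h(y)\leq c\,(h(x)+1)$.
\end{theorem}

Thus a rational point hidden near a known one is either found by a bounded search or lies in a different class modulo the primes of $T$. In the second case it can be attacked by the Mordell--Weil sieve, like any other unwanted root (Corollary \ref{cor2}). The proof uses the last steps of Faltings's proof of the Mordell conjecture together with isogeny estimates. The same ingredients underlie the conditional algorithm of Alp\"oge and Lawrence \cite{AL}, and the statement may be known to experts. We include it for its bearing on the question of McCallum and Poonen.

\subsection{The method and its limits}
To prove Theorem \ref{thm1}, we tensor $A$ with a number field and cut out an abelian variety which retains only those eigenspaces of $K$ where $a_\sigma$ is much larger than $b_\sigma$. We then apply the algebraic subgroup theorem to it. This compensates for the quadratic growth of heights, which is what limits Theorem \ref{thm2}. The use of eigenspaces of endomorphisms in transcendence proofs goes back to Bertrand and Masser \cite{BM}. The passage to algebraic coefficients and to an extremal quotient is modelled on Roy's work on logarithms of algebraic numbers \cite{roy}. For related work on the dimension of the closure of $A(\Q)$, see Waldschmidt \cite{W11} and Burungale, Skinner and Wan \cite{BSW}.

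One expects the conclusion of Corollary \ref{cor1} whenever $J$ is not dense. \emph{We do not prove this.} If $\End(J_{\Qb})=\Z$ and $r\geq2$, then \eqref{eq:adm} fails, and even for $r=2$ we cannot exclude the one exceptional direction allowed by Theorem \ref{thm2}. A proof of the $p$-adic Schanuel conjecture has been announced by OpenAI (as reported in \cite[\S3]{anab}). That conjecture concerns the multiplicative group, and we make no use of it.

\section{The algebraic subgroup theorem with coefficients}
In this section we prove Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}.

\subsection{Repeated roots and algebraic vectors}
For an abelian variety $A/\Q$, let $V(A)\subset\Lie(A)_{\C_p}$ be the $\C_p$-span of $\log A(\Q)$, and put
\[
V(A)^{\alg}:=V(A)\cap\Lie(A)_{\Qb}.
\]
Both spaces are functorial in $A$, compatible with products, and invariant under isogeny. The variety $A$ is dense if and only if $V(A)=\Lie(A)_{\C_p}$.

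We identify $\Lie(J)$ with the dual of $H^0(X,\Omega)$, so that $V(J)$ is the annihilator of the vanishing differentials. If all of these vanish on an effective divisor $E$ of $X_{\Qb}$, then taking annihilators gives
\begin{equation}\label{eq:span}
H^0(X_{\Qb},\Omega(-E))^\perp\subset V(J)^{\alg}.
\end{equation}
Theorems \ref{thm1} and \ref{thm2} are consequences of this inclusion and the next proposition.

\begin{proposition}\label{prop:main}
Let $A$ be a simple abelian variety over $\Q$.
\begin{enumerate}
\item If $A$ is admissible, then $V(A)^{\alg}=0$.
\item If $A$ has dimension $g$ and rank $r$, and $n=\dim V(A)$, then
\[
\dim V(A)^{\alg}\leq n-\frac{r(g-n)}{2g}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
By part (1), $V(B)^{\alg}=0$. So $B$ is not dense, and neither is $J$. Apply \eqref{eq:span} with $E=m(x)x$. The left side maps to zero in $\Lie(B)_{\Qb}$, so every differential pulled back from $B$ vanishes on $E$. Hence $m_B(x)\geq m(x)$.

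If the identity component of the kernel is dense, then its Lie algebra lies in $V(J)$. Every vanishing differential is then pulled back from $B_{\Q_p}$, so $m(x)\geq m_B(x)$. Finally $m_J(x)=0$, since the canonical system has no base points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The bound in part (2) increases with $n$, and $n\leq r$. Hence $\dim V(J)^{\alg}\leq t$. By \eqref{eq:span}, the number $t':=g-h^0(\Omega(-R))$ of conditions imposed by $R$ is at most $t$. Since $t<g$, the divisor $R$ is special. The theorems of Riemann--Roch and Clifford give
\[
\deg R-t'=h^0(R)-1\leq\tfrac12\deg R ,
\]
so $\deg R\leq2t'$. In the two cases listed, $t=1$. Then $\deg R\leq2$, and equality forces $h^0(R)=2$.
\end{proof}

\subsection{The $p$-adic algebraic subgroup theorem}
Let $G$ be an abelian variety of dimension $d\geq1$ over $\Qb$. Let $\Gamma\subset G(\Qb)$ be a finitely generated subgroup, and let $W\subset\Lie(G)$ be a $\Qb$-subspace. For an abelian subvariety $H\subset G$ put
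\[
\delta(H):=\dim G/H,\quad
\lambda(H):=\rk\bigl(\Gamma/(\Gamma\cap H)\bigr),\quad
\nu(H):=\codim\bigl(W+\Lie(H)\bigr).
\]
The following is a $p$-adic form of a theorem of Waldschmidt \cite{W88}. We give the standard proof, so that the exact form we need can be checked.

\begin{theorem}[Waldschmidt]\label{thmW}
Let $V$ be the $\C_p$-span of $W$ and $\log\Gamma$, and suppose that $0<\kappa<\codim(V)/2d$. Then there is an abelian subvariety $H$ with
\[
\nu(H)>\kappa\,\bigl(\lambda(H)+2\delta(H)\bigr).
\]
\end{theorem}

We use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{philippon} in the following form. Fix a projective embedding of $G$. Let $\Sigma\subset G(\Qb)$ be a finite set containing $0$, and let $P$ be a form of degree $D$ which is not identically zero on $G$. Suppose that $P$ vanishes to order greater than $dT$ along $W$ at every sum of $d$ elements of $\Sigma$. Then there is an abelian subvariety $H\neq G$ with
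\begin{equation}\label{eq:zero}
T^{\delta(H)-\nu(H)}\cdot\#\bigl((\Sigma+H)/H\bigr)\leq C\,D^{\delta(H)},
\end{equation}
where $C$ depends only on the embedding.

\begin{proof}[Proof of Theorem \ref{thmW}]
Choose projective coordinates in which the origin is $(1:0:\cdots:0)$, and put $f:=(1,X_1/X_0,\ldots,X_N/X_0)$. Let $k$ be a number field over which $G$, the embedding, $W$ and the points of $\Gamma$ are defined. Let $k_p$ be its closure in $\C_p$, with ring of integers $\mathcal O$.

Choose a $k_p$-rational basis $e_1,\ldots,e_n$ of $V$ whose first $w$ members form a $k$-rational basis of $W$. After scaling it by a power of $p$, the map $\psi(z):=\exp(\sum z_ie_i)$ is defined on $\mathcal O^n$, and the coordinates of $f\circ\psi$ lie in $\mathcal O[\![z]\!]$. Replacing $\Gamma$ by a multiple does not change $\lambda$. So we may assume that $\Gamma$ is free, with basis $\gamma_1,\ldots,\gamma_r$, and is contained in $\psi(p\mathcal O^n)$.

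Choose $\alpha$ with $2d/(d-n)<\alpha<1/\kappa$. Then $\alpha>2$ and $d(\alpha-2)>n\alpha$, so there is an $\eta>0$ with
\begin{equation}\label{eq:eta}
d(\alpha-2)+\alpha>(n+1)(\alpha+\eta).
\end{equation}
For a large integer $S$ put
\[
D:=\lfloor S^{\alpha-2}\rfloor,\qquad T:=\lfloor S^\alpha\rfloor,\qquad U:=\lfloor S^{\alpha+\eta}\rfloor .
\]
Implied constants below are independent of $S$.

There are $\gg D^d$ monomials of degree $D$ which are linearly independent on $G$. Consider their combinations $P$ with integer coefficients in $[0,2^T]$. The Taylor coefficients of $P(f(\psi(z)))$ of total degree less than $U$ take at most $\exp(O(U^{n+1}))$ sets of values modulo $p^U$. By \eqref{eq:eta}, two combinations give the same values. Their difference $P$ is nonzero on $G$ and has coefficients bounded by $2^T$. At each point of $p\mathcal O^n$, every derivative of $P\circ f\circ\psi$ of order at most $dT$ is divisible by $p^{U-dT}$.

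Let $\gamma=\sum m_i\gamma_i$ with $0\leq m_i\leq dS$. We claim that $P$ vanishes to order greater than $dT$ along $W$ at $\gamma$. If not, let $\partial$ be a monomial in the invariant derivations $e_1,\ldots,e_w$, of least order, such that
\[
\beta:=\partial(P\circ f)(\gamma)\neq0 .
\]
Put $\xi:=f(\gamma)$, which has height $O(S^2)$. From a fixed finite system of addition laws for $G$ over $k$, choose one, $\mathbf A=(A_0,\ldots,A_N)$, which is valid near $(\gamma,0)$. By the minimality of $\partial$ and the Leibniz rule,
\[
\beta=A_0(\xi,f(0))^{-D}\cdot\partial\bigl(P(\mathbf A(\xi,f))\bigr)(0).
\]
Each $e_i$ sends the coordinates of $f$ to fixed polynomials in $f$. The last factor is therefore a polynomial in $\xi$ over $k$ of degree $O(D)$ and logarithmic height $O(T\log T)$. Hence $\beta\in k^\times$ has height $O(DS^2+T\log T)=O(T\log T)$. But $\beta$ is divisible by $p^{U-dT}$, which contradicts the product formula for large $S$. This proves the claim.

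Now apply \eqref{eq:zero} with $\Sigma=\{\sum m_i\gamma_i:0\leq m_i\leq S\}$, whose image in $G/H$ has at least $S^{\lambda(H)}$ elements. The triple $(\delta,\lambda,\nu)$ takes finitely many values. So for large $S$ we obtain $H\neq G$ with
\[
\alpha\bigl(\delta(H)-\nu(H)\bigr)+\lambda(H)\leq(\alpha-2)\delta(H).
\]
This says that $\alpha\nu(H)\geq\lambda(H)+2\delta(H)$. The right side is positive and $1/\alpha>\kappa$, so the theorem follows.
\end{proof}

\subsection{Abelian varieties with coefficients}
We now work up to isogeny. Let $L\subset\Qb$ be a number field, and let $G$ be an abelian variety over $\Qb$ with an action of $L$. Write $\Lie_1(G)$ for the eigenspace of $\Lie(G)$ on which $L$ acts through the given inclusion, and $\log_1$ for the corresponding component of the logarithm. The map $\log_1$ is $L$-linear on $G(\Qb)\otimes\Q$. Put
\[
\mu(G):=2\dim G/[L:\Q].
\]
An \emph{$L$-quotient} of $G$ is a quotient by an $L$-stable abelian subvariety.

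\begin{proposition}\label{prop:coef}
Suppose $G\neq0$. Let $Y\subset G(\Qb)\otimes\Q$ be an $L$-subspace of dimension $s$ which injects into every nonzero $L$-quotient of $G$. Let $W\subset\Lie_1(G)$ be a $\Qb$-subspace of codimension $\nu$, and let $\rho$ be the dimension of the span of $\log_1Y$ in $(\Lie_1(G)/W)_{\C_p}$. Then
\[
s\,(\nu-\rho)\leq\mu(G)\,\rho .
\]
\end{proposition}

\begin{proof}
For a nonzero $L$-quotient $G'$, let $\nu_{G'}$ be the codimension of the image of $W$ in $\Lie_1(G')$. The ratio $(\nu_{G'}-\rho)/\mu(G')$ takes finitely many values. Let $\phi$ be the largest, attained at $G_0$. It is enough to prove that $s\phi\leq\rho$, and we may assume $\phi>0$.

Let $W_0\subset\Lie(G_0)$ be the sum of the image of $W$ and all the eigenspaces of $L$ other than $\Lie_1(G_0)$. Regard $Y$ as a subspace of $G_0(\Qb)\otimes\Q$, and choose a finitely generated $\Gamma\subset G_0(\Qb)$ which spans $Y$ over $\Q$. The span of $W_0$ and $\log\Gamma$ has codimension at least
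\[
\nu_{G_0}-\rho=\frac{\phi}{[L:\Q]}\cdot2\dim G_0 .
\]
Let $0<\kappa<\phi$. By Theorem \ref{thmW} applied to $(G_0,\Gamma,W_0)$, the function
\[
\Phi(H):=[L:\Q]\,\nu(H)-\kappa\bigl(\lambda(H)+2\delta(H)\bigr)
\]
on abelian subvarieties of $G_0$ has a positive maximum.

Each of $\nu$, $-\lambda$ and $-\delta$ is supermodular, by the dimension formula for sums and intersections of subspaces. Therefore
\[
\Phi(H+H')+\Phi\bigl((H\cap H')^0\bigr)\geq\Phi(H)+\Phi(H').
\]
It follows that a sum of two maximisers is a maximiser, so there is a unique largest maximiser $H$. The group $L^\times$ preserves $W_0$ and $Y$, and hence $\Phi$. So $H$ is $L$-stable. Also $H\neq G_0$, since $\Phi(G_0)=0$.

Put $G':=G_0/H$. Then
\[
\nu(H)=\nu_{G'},\qquad\lambda(H)=[L:\Q]\,s,\qquad2\delta(H)=[L:\Q]\,\mu(G').
\]
The inequality $\Phi(H)>0$ and the definition of $\phi$ now give
\[
\kappa\bigl(s+\mu(G')\bigr)<\nu_{G'}\leq\phi\,\mu(G')+\rho .
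\]
Hence $\kappa s<\rho+(\phi-\kappa)\mu(G)$. Let $\kappa$ tend to $\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
We begin with part (2). A point of $A(\Q)$ of infinite order generates a Zariski dense subgroup, because its Zariski closure is defined over $\Q$ and $A$ is simple. Hence $A(\Q)\otimes\Q$ injects into every nonzero quotient of $A_{\Qb}$. Apply Proposition \ref{prop:coef} with $L=\Q$, $G=A_{\Qb}$ and $W=V(A)^{\alg}$. We obtain $r(g-n)\leq2g(n-\dim W)$, as required.

For part (1), let $F$ and $K$ satisfy \eqref{eq:adm}. Put $\mathcal D:=\End^0_\Q(A)$ and $\mathcal E:=\End^0(A_{\Qb})$. Choose a number field $L\subset\Qb$ containing the images of all $\sigma:K\to\Qb$. Let $e_\sigma\in K\otimes L$ be the idempotent attached to $\sigma$, and let
\[
\epsilon_\tau:=\sum_{\sigma|_F=\tau}e_\sigma\in F\otimes L .
\]

Consider the abelian variety $A\otimes L$, which is isogenous to $A^{[L:\Q]}$. Its algebra of $L$-linear endomorphisms over $\Qb$ is $\mathcal E\otimes L$. We have $\Lie_1(A\otimes L)=\Lie(A)_{\Qb}$, and $\log_1(P\otimes l)=l\log P$. The space
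\[
Y_\tau:=\epsilon_\tau\bigl(A(\Q)\otimes L\bigr)
\]
has dimension $s$ over $L$, and $\log_1Y_\tau$ spans $\epsilon_\tau V(A)$.

\begin{lemma}\label{lem:free}
Every nonzero $u\in(\mathcal E\otimes L)\epsilon_\tau$ is injective on $Y_\tau$.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_j\in A(\Q)$ be a $\mathcal D$-basis of $A(\Q)\otimes\Q$. The Zariski closure of the group generated by $(P_1,\ldots,P_j)$ is defined over $\Q$. If it were not all of $A^j$, a nonzero homomorphism $A^j\to A$ over $\Q$ would kill it, contradicting independence over $\mathcal D$. So the $P_i$ are independent over $\mathcal E$, and hence over $\mathcal E\otimes L$.

Since $F$ is a maximal subfield, the right module $\mathcal D\otimes L$ has length at most $[F:\Q]$. It is the direct sum of the $[F:\Q]$ nonzero right ideals $\epsilon_\tau(\mathcal D\otimes L)$, so each of these is minimal.

Now let $0\neq y\in Y_\tau$, and write $y=\sum d_iP_i$ with $d_i\in\epsilon_\tau(\mathcal D\otimes L)$. If $uy=0$, then $ud_i=0$ for all $i$. Some $d_i$ is nonzero, and by minimality $\epsilon_\tau\in d_i(\mathcal D\otimes L)$. Hence $u=u\epsilon_\tau=0$.
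\end{proof}

Suppose that $V(A)^{\alg}\neq0$. This space is stable under $F$, so it contains a nonzero vector $v$ lying in some $\epsilon_\tau V(A)$. In particular $s\geq1$. Let $I$ be the set of $\sigma$ extending $\tau$ with $a_\sigma>(s-1)b_\sigma$. It is nonempty by \eqref{eq:adm}. Put
\[
e:=\sum_{\sigma\in I}e_\sigma,\qquad a_I:=\sum_{\sigma\in I}a_\sigma,\qquad b_I:=\sum_{\sigma\in I}b_\sigma,\qquad G:=e(A\otimes L).
\]
Then $\Lie_1(G)=e\Lie(A)_{\Qb}$ has dimension $a_I$. The first homology of $G$ is $e(H_1(A(\C),\Q)\otimes L)$, so $\mu(G)=a_I+b_I$.

Let $G'$ be a nonzero $L$-quotient of $G$. The map $G\to G'$ has a section up to isogeny, which can be made $L$-linear because $L/\Q$ is separable. The composite
\[
A\otimes L\xrightarrow{\ e\ }G\longrightarrow G'\longrightarrow G\subset A\otimes L
\]
is a nonzero element of $(\mathcal E\otimes L)\epsilon_\tau$. By Lemma \ref{lem:free}, the space $Y:=eY_\tau$ has dimension $s$ and injects into every such $G'$.

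Apply Proposition \ref{prop:coef} with $W=\Qb\cdot ev$, which may be zero. We have $\nu\geq a_I-1$. The span of $\log_1Y$ modulo $W$ is a quotient of $\epsilon_\tau V(A)/\C_pv$, so $\rho\leq s-1$. Therefore
\[
s(a_I-s)\leq(a_I+b_I)(s-1).
\]
This says that $a_I-(s-1)b_I\leq s^2$, contrary to \eqref{eq:adm}. \qed

\subsection{Examples}
\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm1}, it is enough to show that in cases (2)--(4) the variety $A$ is dense or admissible. If $r=0$ then \eqref{eq:adm} holds, so assume $r\geq1$. Since $\Lie(A)$ is an $F$-vector space, each $\tau$ occurs in it with the same multiplicity $a:=\dim A/[F:\Q]$.

In case (2) we have $s=1$, and we take $K=F$. If $a\geq2$ then \eqref{eq:adm} holds. If $a=1$, apply Proposition \ref{prop:coef} to $\epsilon_\tau(A\otimes L)$ with $Y=Y_\tau$ and $W=0$. It shows that $\epsilon_\tau V(A)\neq0$ for every $\tau$, so $A$ is dense. (For this last case compare \cite{BSW}.)

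In case (3), take for $K$ a maximal commutative semisimple subalgebra containing $F$. It has degree $2\dim A$, so each $(a_\sigma,b_\sigma)$ is $(1,0)$ or $(0,1)$. Condition \eqref{eq:adm} becomes $a>s^2$, which is the stated inequality.

In case (4), take $F=\Q$ and $K=\Q(\zeta_\ell)$, so that $s=r$. The forms $x^{i-1}dx/y^j$, with $1\leq j<\ell$ and $1\leq i\leq\lfloor jd/\ell\rfloor$, are a basis of the regular differentials. Hence the pairs $(a_\sigma,b_\sigma)$ are
\[
\bigl(d-1-\lfloor jd/\ell\rfloor,\ \lfloor jd/\ell\rfloor\bigr),\qquad1\leq j<\ell,
\]
and the left side of \eqref{eq:adm} is
\[
M:=\sum_{j=1}^{\ell-1}\max\{0,\ d-1-r\lfloor jd/\ell\rfloor\}.
\]
The term $j=1$ gives the second condition in (4). For the first, note that $M$ counts the pairs $(i,j)$ with $1\leq i<d$, $1\leq j<\ell$ and $r\lfloor jd/\ell\rfloor<i$. As $i\ell/d$ is not an integer, the last inequality holds whenever $rj\leq\lfloor i\ell/d\rfloor$. Therefore
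\[
M\geq\sum_{i=1}^{d-1}\frac{\lfloor i\ell/d\rfloor-r+1}{r}=\frac{(d-1)(\ell+1-2r)}{2r}.\qedhere
\]
\end{proof}

Here are three families in which $J$ is simple and $m(x)=0$ for every algebraic point $x$ and every prime $p$. In each, $\ell$ is an odd prime and $r$ is the rank of $J$.
\begin{enumerate}[(a)]
\item The curves $y^2=x^\ell+c$, with $c\in\Q^\times$ and $2r^2<\ell-1$.
\item The curves $y^\ell=f(x)$, where $f$ has degree $d\geq5$ prime to $\ell$ and Galois group $S_d$, provided that $4r\leq\ell+3$ and $2r^3<g$.
\item The curves $y^3=f(x)$ with $r=2$, where $f$ has degree $d\geq14$ prime to $3$ and Galois group $S_d$.
\end{enumerate}
In (a) the Jacobian is simple with complex multiplication by $\Q(\zeta_\ell)$. In (b) and (c), a theorem of Zarhin \cite{zarhin} gives $\End(J_{\Qb})=\Z[\zeta_\ell]$, and so $\End_\Q(J)=\Z$. In (b) we have $(d-1)(\ell+1-2r)\geq g$, so the first inequality in case (4) holds. In (c) the second one holds.

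\section{Isolating a known rational point}
The proof of Theorem \ref{thm3} uses the following known results. Here $h_F$ is the stable Faltings height, and $h_F^+:=\max\{1,h_F\}$.

\begin{enumerate}[(i)]
\item (Kodaira, Parshin; see \cite{MD}, \cite{remond}.) One can construct a finite \'etale cover $X'\to X$ and a non-isotrivial smooth proper family of curves over $X'$. We allow the constant field of $X'$ to be larger than $\Q$.
\item (Faltings \cite[\S\S5--6]{faltings}.) Let $N$ be even, and let $n\geq1$. Let $T$ be a finite set of primes not dividing $N$, whose Frobenius classes exhaust the group of every Galois extension of $\Q$ of degree at most $2^{8n^2}$ unramified outside $N$. Suppose two $n$-dimensional abelian varieties over $\Q$ have good reduction outside $N$ and the same traces of Frobenius at the primes of $T$. Then they are isogenous over $\Q$.
\item (Masser and W\"ustholz \cite{MW}; in explicit form, Gaudron and R\'emond \cite{GR}.) If $A$ and $A'$ are isogenous over $\Q$, there is an isogeny $A\to A'$ of degree at most $c_1h_F^+(A)^{c_2}$, where $c_1$ and $c_2$ are explicit functions of $\dim A$.
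\item (Pazuki \cite{pazuki}.) For a principally polarised abelian variety, $h_F^+$ and $\max\{1,h_\Theta\}$ are each bounded by an explicit multiple of the other. Here $h_\Theta$ is the theta height, and the multiples depend only on the dimension and the level.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal A\to X$ be the Weil restriction along $X'\to X$ of the relative Jacobian of the family in (i). It is a non-isotrivial principally polarised abelian scheme, of relative dimension $n$ say. On a suitable finite cover of $X$, its theta constants define a nonconstant map to projective space. By (iv) and the functoriality of heights, we can compute $c_3$ such that
\begin{equation}\label{eq:compare}
c_3^{-1}(h(x)+1)\leq h_F^+(\mathcal A_x)\leq c_3(h(x)+1)\qquad\text{for all }x\in X(\Q).
\end{equation}

Choose an even $N$ such that $X$ extends to a smooth proper curve over $\Z[1/N]$ and $\mathcal A$ extends to an abelian scheme over that curve. The number fields in (ii) can be listed, by the Hermite--Minkowski theorem. A set $T$ as in (ii) exists by Chebotarev's theorem, and so can be found by a search.

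For $x\in X(\Q)$, the fibre $\mathcal A_x$ has good reduction outside $N$. Its reduction at $q\in T$ depends only on the image of $x$ in $X(\F_q)$. So if $x$ and $y$ agree at every prime of $T$, then $\mathcal A_x$ and $\mathcal A_y$ are isogenous, by (ii). An isogeny changes $h_F$ by at most half the logarithm of its degree. Hence (iii) gives $h_F^+(\mathcal A_y)\leq c_4h_F^+(\mathcal A_x)$ with $c_4$ computable, and the theorem follows from \eqref{eq:compare}.
\end{proof}

Say that the \emph{sieve is complete} for $X$ if the following holds, with $q$ running over the primes of good reduction: every element of $\prod_qX(\F_q)$ which lies in the closure of $J(\Q)$ in $\prod_qJ(\F_q)$ comes from $X(\Q)$. Conjectures of this kind underlie the Mordell--Weil sieve; see \cite{poonen}, \cite{stoll07}, \cite{bruinstoll}.

\begin{corollary}\label{cor2}
There is an algorithm which takes as input $X$, $b$ and generators of $J(\Q)$, and whose output, if it halts, is $X(\Q)$. It halts whenever the sieve is complete for $X$, whatever the rank of $J$ and the values of $m(x)$.
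\end{corollary}

\begin{proof}
For each $\xi\in\prod_{q\in T}X(\F_q)$, run two searches in parallel. The first looks for a rational point $x$ reducing to $\xi$. If it finds one, then Theorem \ref{thm3} bounds the height of all such points, and we list them. The second looks for a finite set $T'\supset T$ of good primes such that no lift of $\xi$ to $\prod_{q\in T'}X(\F_q)$ lies in the image of $J(\Q)$. If it finds one, then no rational point reduces to $\xi$.

If the second search never succeeds, then by compactness $\xi$ lifts to an element of $\prod_qX(\F_q)$ in the closure of $J(\Q)$. When the sieve is complete this element comes from $X(\Q)$, so the first search succeeds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Alp\"oge and B. Lawrence, \emph{Conditional algorithmic Mordell}, preprint, 2024.

\bibitem{BM} D. Bertrand and D. Masser, \emph{Linear forms in elliptic integrals}, Invent. Math. 58 (1980), 283--288.

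\bibitem{bruinstoll} N. Bruin and M. Stoll, \emph{The Mordell--Weil sieve: proving non-existence of rational points on curves}, LMS J. Comput. Math. 13 (2010), 272--306.

\bibitem{BSW} A. Burungale, C. Skinner and X. Wan, \emph{A refined non-vanishing of the $p$-adic logarithm of a rational point on an abelian variety}, arXiv:2603.20886.

\bibitem{chabauty} C. Chabauty, \emph{Sur les points rationnels des courbes alg\'ebriques de genre sup\'erieur \`a l'unit\'e}, C. R. Acad. Sci. Paris 212 (1941), 882--885.

\bibitem{coleman} R. Coleman, \emph{Effective Chabauty}, Duke Math. J. 52 (1985), 765--770.

\bibitem{dogra} N. Dogra, \emph{The Chabauty--Coleman method and $p$-adic linear forms in logarithms}, arXiv:2008.09560.

\bibitem{faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{FP} C. Fuchs and D. H. Pham, \emph{The $p$-adic analytic subgroup theorem revisited}, arXiv:1502.00768.

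\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Polarisations et isog\'enies}, Duke Math. J. 163 (2014), 2057--2108.

\bibitem{MD} M. Martin-Deschamps, \emph{La construction de Kodaira--Parshin}, Ast\'erisque 127 (1985).

\bibitem{MW} D. Masser and G. W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. 137 (1993), 459--472.

\bibitem{matev} T. Matev, \emph{The $p$-adic analytic subgroup theorem and applications}, arXiv:1010.3156.

\bibitem{MP} W. McCallum and B. Poonen, \emph{The method of Chabauty and Coleman}, in Explicit methods in number theory, Panor. Synth\`eses 36 (2012), 99--117.

\bibitem{pazuki} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France 140 (2012), 19--49.

\bibitem{philippon} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France 114 (1986), 355--383; errata and addenda, 115 (1987), 397--398.

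\bibitem{poonen} B. Poonen, \emph{Heuristics for the Brauer--Manin obstruction for curves}, Experiment. Math. 15 (2006), 415--420.

\bibitem{remond} G. R\'emond, \emph{Hauteurs th\^eta et construction de Kodaira}, J. Number Theory 78 (1999), 287--311.

\bibitem{roy} D. Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory 41 (1992), 22--47.

\bibitem{stoll06} M. Stoll, \emph{Independence of rational points on twists of a given curve}, Compos. Math. 142 (2006), 1201--1214.

\bibitem{stoll07} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007), 349--391.

\bibitem{W88} M. Waldschmidt, \emph{On the transcendence method of Gel'fond and Schneider in several variables}, in New advances in transcendence theory, Cambridge Univ. Press, 1988, 375--398.

\bibitem{W11} M. Waldschmidt, \emph{On the $p$-adic closure of a subgroup of rational points on an Abelian variety}, Afrika Mat. 22 (2011); arXiv:1012.4823.

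\bibitem{zarhin} Yu. G. Zarhin, \emph{The endomorphism rings of Jacobians of cyclic covers of the projective line}, Math. Proc. Cambridge Philos. Soc. 136 (2004), 257--267.

\bibitem{anab} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, arXiv:2612.29355.

\end{thebibliography}
\end{document}
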